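# The compressible Euler limit of the Boltzmann–Fermi–Dirac equation for large data far from local equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the compressible Euler limit of the hard-sphere Boltzmann–Fermi–Dirac equation on every compact subinterval of the Euler lifespan. The initial datum may be arbitrarily large and arbitrarily far from local equilibrium. It needs only $H^s$ regularity in space, $s>5/2$, and an $L^2$ velocity weight $\langle v\rangle^k$, $k>9/2$. There is no restriction on the temperature range. Outside an initial layer the rate is $O(\varepsilon)$, which is optimal. We also obtain the acoustic limit, on long time intervals, with no relation between the amplitude and the Knudsen number. The proofs cover the classical Boltzmann equation as well.

## 1. Introduction

### 1.1 Setting

We study
$$\partial_tF+v\cdot\nabla_xF=\frac1\varepsilon\,\mathcal C(F),\qquad x,v\in\mathbb R^3,\tag{1}$$
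$$\mathcal C(F)=\int\big[F'F'_*(1-\theta F)(1-\theta F_*)-FF_*(1-\theta F')(1-\theta F'_*)\big]\,d\beta .$$
Here $v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2n$ and $d\beta=|v-v_*|\,dn\,dv_*$, where $dn$ is the normalized measure on $\mathbb S^2$. Up to a factor $2\pi$, this is the hard-sphere kernel $|(v-v_*)\cdot\omega|$. The case $\theta=1$ is the Boltzmann–Fermi–Dirac equation, and $\theta=0$ is the Boltzmann equation. We call $F$ *admissible* if $F\ge0$ and $\theta F\le1$.

Let $\phi=(1,v,|v|^2/2)$ and $U[F]=\int\phi F\,dv$. For $\lambda\in\Lambda=\mathbb R^4\times(-\infty,0)$ put
$$M_\lambda=\frac1{e^{-\lambda\cdot\phi}+\theta},\qquad \mu_\lambda=M_\lambda(1-\theta M_\lambda),$$
$$A_0(\lambda)=\int\phi\otimes\phi\,\mu_\lambda\,dv,\qquad A_i(\lambda)=\int v_i\,\phi\otimes\phi\,\mu_\lambda\,dv\quad(i=1,2,3).$$
Then $\mathcal C(M_\lambda)=0$ and $\partial_\lambda M_\lambda=\mu_\lambda\phi$. The map $\lambda\mapsto U[M_\lambda]$ has the positive definite Jacobian $A_0$ on the convex set $\Lambda$. It is therefore a smooth diffeomorphism onto an open set $\mathcal O$.

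An admissible $F(v)$ with finite mass and energy is *nondegenerate* if $F\neq0$ and, when $\theta=1$, it is not the indicator function of a ball. This is equivalent to $U[F]\in\mathcal O$; for $\theta=1$ see [15] or [16, §1]. So nondegeneracy excludes only vacuum and zero temperature.

In the variable $\lambda$, the compressible Euler equations are the symmetric hyperbolic system
$$A_0(\lambda)\partial_t\lambda+\sum_iA_i(\lambda)\partial_i\lambda=0.\tag{2}$$

**Notation.** Let $\langle v\rangle=(1+|v|^2)^{1/2}$, $J=(1-\Delta_x)^{1/2}$ and $D=\partial_t+v\cdot\nabla_x$. The space $L^2_j$ has norm $|f|_j=\|\langle v\rangle^jf\|_{L^2_v}$ and scalar product $(\cdot,\cdot)_j$, and $L^1_j$ is defined similarly. We set
$$X^\ell_j=H^\ell(\mathbb R^3_x;L^2_j),\qquad \|f\|_{\ell,j}=\big\||J^\ell f|_j\big\|_{L^2_x},\qquad \|f\|_{\infty,j}=\sup_x|f(x)|_j .$$
Throughout, we fix
$$\theta\in\{0,1\},\qquad s>5/2,\qquad k>9/2,\qquad\bar\lambda\in\Lambda,$$
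and write $\bar M=M_{\bar\lambda}$, $\bar\mu=\mu_{\bar\lambda}$, $\tilde\lambda=\lambda-\bar\lambda$. A *solution* on $[0,T]$ is a distributional solution with
$$F-\bar M\in C([0,T];X^s_k)\cap L^2(0,T;X^s_{k+1/2}).$$

### 1.2 Previous results

For $\theta=1$ the Euler limit was derived formally by Zakrevskiy [2]. The best rigorous result I know is that of Jiang and Zhou [1]. They prove $O(\varepsilon)$ convergence under the following assumptions.

- The Euler solution lies in $H^{s_0}$ with $s_0\ge5$. Its density and pressure are near constants, and its maximal temperature is less than twice its minimal temperature.
- The kinetic datum is a third-order Hilbert expansion plus a remainder of size $\varepsilon^3$ in a Gaussian-weighted $L^2$ norm and $\varepsilon^{3/2}$ in a Gaussian-weighted $L^\infty$ norm.
- The map from moments to equilibrium parameters is smooth. This is their hypothesis (H), and it holds by §1.1.

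For fluctuations of amplitude $\delta$ they prove the acoustic limit on bounded time intervals, with error $O(\delta+\varepsilon/\delta)$. Sampaio [3] proves a weak acoustic limit for weak solutions on the torus when $\delta\sqrt{\log(1/\delta)}=o(\sqrt\varepsilon)$.

For $\theta=0$, Nishida [4] treats analytic data. Caflisch [5] and Guo, Jang and Jiang [8] treat prepared data. Ukai and Asano [6] and Lachowicz [7] include perturbative initial layers. Duan and Li [9] allow polynomial tails near local Maxwellians for non-cutoff kernels. Jiang, Shao, Wei, Zhang and Zhou [10] follow an imploding Euler solution for the kernels $|v-v_*|^\gamma$ with $\sqrt3<\gamma\le2$, again near the local Maxwellian.

To my knowledge, no earlier result, for either value of $\theta$, allows data at an arbitrary distance from local equilibrium or reaches $s>5/2$.

### 1.3 New results

Let $F_0\in\bar M+X^s_k$ be admissible and nondegenerate at every $x$. Since $U[F_0]$ is continuous and tends to $U[\bar M]$ at infinity, it takes values in a compact subset of $\mathcal O$. Hence [19] system (2) has a maximal solution with
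$$\lambda^E-\bar\lambda\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1}),\qquad U[M_{\lambda^E(0)}]=U[F_0].$$
Put $M^E=M_{\lambda^E}$. Let $F^h$ solve $\partial_\tau F^h=\mathcal C(F^h)$ with $F^h(0)=F_0$, where $x$ is a parameter.

**Theorem 1 (Euler limit).** *Let $F_0$ be as above and $T<T^*$. Let $F_0^\varepsilon$ be admissible with $\|F_0^\varepsilon-F_0\|_{s,k}\to0$, for instance $F_0^\varepsilon=F_0$. Put $d_\varepsilon=\|U[F_0^\varepsilon-F_0]\|_{H^{s-2}}$.*

*There are $\varepsilon_0,c,C>0$ such that, for $\varepsilon\le\varepsilon_0$, equation (1) has a unique solution $F^\varepsilon$ on $[0,T]$ with datum $F_0^\varepsilon$. It is admissible, and for $0\le t\le T$,*
$$\|F^\varepsilon(t)-\bar M\|_{s,k}\le C,\qquad \|U[F^\varepsilon(t)-M^E(t)]\|_{H^{s-2}}\le C(\varepsilon+d_\varepsilon),\tag{3}$$
$$\|F^\varepsilon(t)-M^E(t)\|_{s-2,k}\le C\big(\varepsilon+d_\varepsilon+e^{-ct/\varepsilon}\big).\tag{4}$$
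*For every $\ell<s$,*
$$\sup_{0\le t\le T}\big\|F^\varepsilon(t)-M^E(t)-\big(F^h(t/\varepsilon)-M^E(0)\big)\big\|_{\ell,k}\longrightarrow0.\tag{5}$$
*If $\theta=1$ and $s>7/2$, then (4) also holds in $L^\infty_{x,v}$.*

**Theorem 2 (acoustic limit).** *There are $\delta_0,\varepsilon_0,c,C>0$, depending only on $\theta,s,k,\bar\lambda$, with the following property. Let $0<\delta\le\delta_0$, $0<\varepsilon\le\varepsilon_0$ and $\|g_0\|_{s,k}\le1$, with $\bar M+\delta g_0$ admissible. Let $\lambda^{\rm ac}$ solve the acoustic system*
$$A_0(\bar\lambda)\partial_t\lambda^{\rm ac}+\sum_iA_i(\bar\lambda)\partial_i\lambda^{\rm ac}=0,\qquad A_0(\bar\lambda)\lambda^{\rm ac}(0)=U[g_0],$$
*and put $g_0^\perp=g_0-\bar\mu\,\phi\cdot\lambda^{\rm ac}(0)$. Then the solution of (1) with datum $\bar M+\delta g_0$ exists on $[0,c/\delta]$, and there*
$$\Big\|\frac{F(t)-\bar M}\delta-\bar\mu\,\phi\cdot\lambda^{\rm ac}(t)\Big\|_{s-2,k}\le C(\delta+\varepsilon)(1+t)+Ce^{-ct/\varepsilon}\|g_0^\perp\|_{s,k}.$$
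*If $\theta=1$ and $s>7/2$, the same bound holds in $L^\infty_{x,v}$ after adding $\|g_0^\perp\|_{L^\infty}$ to $\|g_0^\perp\|_{s,k}$.*

The condition $s>5/2$ is the classical threshold for symmetric hyperbolic systems. The condition $k>9/2$ is exactly what makes the energy flux a bounded functional on $L^2_k$. No regularity in $v$ is needed. For example, $F_0$ may consist of two colliding, fully occupied Fermi balls in some region of space. The rate $\varepsilon$ in (4) is optimal for every nonconstant Euler solution (§8.4).

The norms here carry polynomial weights, because our data need not have Gaussian tails. Unlike [1], we do not construct higher Hilbert correctors, and we measure the whole datum in $H^s_x$. The constants in Theorem 1 are not explicit.

### 1.4 Method and credit

We use the macro–micro decomposition of Liu, Yang and Yu [11], together with the weight
$$\frac1m,\qquad m=\mu_\lambda+\sigma(t)\langle v\rangle^{-2k},\qquad \sigma(t)\approx e^{-\alpha t/\varepsilon}+\varepsilon .$$
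A weight with a Gaussian core and a polynomial tail, with uniform coercivity, appears for the classical operator in [10]. So does a top-order unknown of the type used in §7.

The fast time dependence of $\sigma$ is what allows unprepared data. At $t=0$ the norm is an ordinary polynomial norm, and it approaches the entropy norm only as fast as the solution relaxes. It also lets us estimate all commutators and nonlinear terms in fixed polynomial norms, which gives every real $s>5/2$.

Dissipativity in polynomial weights is an idea from [12, 17]. The $L^2$ bounds on the cubic terms are analogous to those in [13]. The two-stage argument, first the layer and then the fluid regime, parallels Yong's theory of relaxation systems [14].

Besides standard tools, we use the following result on the homogeneous equation.

**Theorem A** (Liu and Lu [16, Theorem 1.1] for $\theta=1$; [17, 18] for $\theta=0$). *Let $F_0\in L^1_2\cap L^2$ be admissible, nondegenerate and independent of $x$. The admissible solution of $\partial_\tau F=\mathcal C(F)$, $F(0)=F_0$, that conserves mass, momentum and energy is unique. As $\tau\to\infty$ it converges in $L^1$ to the equilibrium $M_\lambda$ with $U[M_\lambda]=U[F_0]$.*

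## 2. Estimates in the space variable

**Lemma 1.** *Let all functions take values in Hilbert spaces, let $B$ be a bounded multilinear map, and let $r>3/2$. For $\ell\ge0$,*
$$\|B(a_1,\dots,a_n)\|_{H^\ell}\le C\sum_i\|a_i\|_{H^\ell}\prod_{i'\ne i}\|a_{i'}\|_{L^\infty}.\tag{6}$$
*For $\ell\ge1$, $\eta>0$ and bilinear $B$,*
$$\|[J^\ell,B(a,\cdot)]b\|_{L^2}\le C\|a\|_{H^{r+1}}\|b\|_{H^{\ell-1}}+C\|a\|_{H^\ell}\|b\|_{H^r},\tag{7}$$
$$\|[J^\ell,B(a,\cdot)]b\|_{L^2}\le \eta\|a\|_{H^2}\|b\|_{H^\ell}+C_\eta\|a\|_{H^\ell}\|b\|_{H^2}.\tag{8}$$
*Let $\lambda(x)$ take values in a fixed compact set $\mathcal K\ni\bar\lambda$, and let $\Psi$ be smooth near $\mathcal K$. If $\Psi$ is Hilbert-valued, then $\|\Psi(\lambda)-\Psi(\bar\lambda)\|_{H^\ell}\le C\|\tilde\lambda\|_{H^\ell}$. If $\Psi$ is operator-valued, then $[J^\ell,\Psi(\lambda)]b$ obeys (7) with $a=\tilde\lambda$.*

*Proof.* Estimate (6) is trivial for $\ell=0$. For $\ell>0$, let $S_q$ be the Littlewood–Paley low-frequency cutoffs and write $B$ as a telescoping sum. The term $B(S_{q+1}a_1,\dots)-B(S_qa_1,\dots)$ has spectrum in $|\xi|\le C2^q$. Its $L^2$ norm is at most $C\sum_i\|(S_{q+1}-S_q)a_i\|_{L^2}\prod_{i'\neq i}\|a_{i'}\|_{L^\infty}$. Summing gives (6).

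Estimates (7) and (8) follow from Plancherel's theorem, Young's inequality, the bound $\|\hat a\|_{L^1}\le C\|a\|_{H^r}$, and
$$|\langle\xi+\xi'\rangle^\ell-\langle\xi'\rangle^\ell|\le C|\xi|\langle\xi'\rangle^{\ell-1}+C\langle\xi\rangle^\ell\le\eta\langle\xi'\rangle^\ell+C_\eta\langle\xi\rangle^\ell .$$

For the last assertions, cut $\Psi$ off near $\mathcal K$ and expand it in a Fourier series $\sum_n\Psi_ne^{in\cdot\tilde\lambda}$ over a suitable lattice. The coefficients decay rapidly. Now use (7) and the scalar Moser estimate $\|e^{in\cdot\tilde\lambda}-1\|_{H^\ell}\le C\langle n\rangle^{\ell+2}\|\tilde\lambda\|_{H^\ell}$. ∎

Write $\Psi(\lambda)-\Psi(\lambda')$ as a smooth function of $(\lambda,\lambda')$ times $\lambda-\lambda'$. This shows that such compositions are Lipschitz in $H^\ell$, $0\le\ell\le s$, on bounded subsets of $\bar\lambda+H^s$.

All energy identities below are instances of the following fact. If $u\in L^2_tX^0_{1/2}$ and $Du\in L^2_tX^0_{-1/2}$, then $u\in C_tL^2_{x,v}$ and $\frac d{dt}\iint u^2=2\iint u\,Du$. This is the Lions–Magenes lemma applied to $u(t,x+tv,v)$.

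## 3. The collision operator in polynomial weights

Define
$$Q(f,g)=\int f'g'_*\,d\beta,\qquad Q_>(g,f)=\int\mathbf 1_{|v'|>|v'_*|}\,g'f'_*\,d\beta,\qquad \nu_f=\int f_*\,d\beta,$$
$$R(f,g)=\int f_*g'\,d\beta,\qquad W(f,g,h)=\int f'g'_*h_*\,d\beta .$$
The quartic terms of $\mathcal C$ cancel. Using the symmetry $n\mapsto-n$, we get
$$\mathcal C(F)=\mathcal B(F,F)+\theta\,\mathcal T(F,F,F),\qquad \mathcal B(f,g)=2Q_>(g,f)-\nu_f\,g,$$
where $\mathcal T$ is the symmetric trilinear map with
$$\mathcal T(F,F,F)=2F\,R(F,F)-F\,Q(F,F)-W(F,F,F).$$

We use the pre/post-collisional symmetry of $d\beta\,dv$. We also use Carleman's representation:
$$d\beta=\frac{dy\,dz}{\pi|y|},\qquad y\in\mathbb R^3,\ z\in y^\perp,\qquad v'=v+y,\quad v'_*=v+z,\quad v_*=v+y+z.$$
The variable $\zeta=|v'-v_*|^2/|v-v_*|^2$ is uniformly distributed on $[0,1]$ under $dn$, and $|y|^2=(1-\zeta)|v-v_*|^2$. Note that $\|f\|_{L^1_1}\le C|f|_3$.

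**Lemma 2.**

1. *$\|R(f,g)\|_{L^\infty}\le C|f|_{3/2}|g|_0$ and $\|Q(f,g)\|_{L^\infty}\le C|f|_{3/2}|g|_{3/2}$.*
2. *For $j\ge0$, each of $f_1Q(f_2,f_3)$, $f_1R(f_2,f_3)$, $W(f_1,f_2,f_3)$ and $\mathcal T(f_1,f_2,f_3)$ has $L^2_j$ norm at most $C\sum_i|f_i|_j\prod_{i'\ne i}|f_{i'}|_{3/2}$.*
3. *For $j\ge0$, $|Q_>(g,f)|_j+|\nu_fg|_j\le C\|f\|_{L^1_1}|g|_{j+1}$.*
4. *For $j>4$ there is $\gamma_j<1$ such that, for $f\ge0$ with mass $\rho$,*
$$2\big(Q_>(|g|,f),|g|\big)_j\le\gamma_j\rho|g|^2_{j+1/2}+C\|f\|_{L^1_1}|g|_j^2,\tag{9}$$
$$(\mathcal B(f,g),g)_j\le-(1-\gamma_j)\rho|g|^2_{j+1/2}+C\|f\|_{L^1_1}|g|_j^2.\tag{10}$$

*Proof.* Except in (10), we may take all functions nonnegative.

(1) By Cauchy–Schwarz,
$$R(f,g)^2\le\int f_*^2\langle v_*\rangle^3|y|^{-1}d\beta\ \int g'^2\langle v_*\rangle^{-3}|y|\,d\beta .$$
The first factor equals $2|f|_{3/2}^2$, because $\int_0^1(1-\zeta)^{-1/2}d\zeta=2$. The second is at most $C|g|_0^2$ by Carleman's representation, because $\langle\cdot\rangle^{-3}$ has bounded integrals over planes. Likewise,
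$$Q(f,g)^2\le\int f'^2\frac{\langle v'\rangle^3|y|}{\langle v'_*\rangle^3|z|}\,d\beta\ \int g_*'^2\frac{\langle v'_*\rangle^3|z|}{\langle v'\rangle^3|y|}\,d\beta .$$
The first factor is at most $C|f|^2_{3/2}$, since $\int_{y^\perp}\langle v+z\rangle^{-3}|z|^{-1}dz\le C$. The second is symmetric to it.

(2) Only $W$ needs an argument. By Cauchy–Schwarz, the pre/post-collisional symmetry and part 1,
$$\int W(f,g,h)\psi\,dv\le\Big(\int\psi^2R(h,g)\Big)^{1/2}\Big(\int f^2R(g,h)\Big)^{1/2}\le C|\psi|_0|f|_0|g|_{3/2}|h|_{3/2}.$$
Now use $\langle v\rangle^j\le C\langle v'\rangle^j+C\langle v'_*\rangle^j$ and the symmetry of $W$ in $f,g$.

(3) Fix $v_*$ and a function $\omega(\zeta)\ge0$. The image of $\omega(\zeta)\,dn\,dv$ under $(v,n)\mapsto v'-v_*$ is rotation invariant. Since $|v'-v_*|=\sqrt\zeta\,|v-v_*|$, this image is $\int_0^1\omega\zeta^{-3/2}d\zeta$ times Lebesgue measure. Cauchy–Schwarz with the weights $\zeta^{\mp3/4}$ therefore gives
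$$\iint\omega(\zeta)\,g(v)\psi(v')\,dn\,dv\le|g|_0|\psi|_0\int_0^1\omega(\zeta)\zeta^{-3/4}d\zeta.\tag{11}$$
We also have
$$\int Q_>(g,f)\psi\,dv=\iiint_{|v_*|<|v|}|v-v_*|\,f_*\,g\,\psi'\,dn\,dv\,dv_* .$$
On this region $|v-v_*|\le2\langle v\rangle$ and $\langle v'\rangle\le\sqrt2\langle v\rangle$. So (11) gives the bound on $Q_>$. The bound on $\nu_fg$ is immediate.

(4) Take $\psi=\langle v\rangle^{2j}g$ in the last identity, and let $\eta>0$. Where $\langle v_*\rangle\le\eta\langle v\rangle$, we have $\langle v'\rangle\le\langle v_*\rangle+\sqrt\zeta|v-v_*|\le(\sqrt\zeta+2\eta)\langle v\rangle$. Hence
$$|v-v_*|\langle v'\rangle^{2j}\le(1+\eta)(\sqrt\zeta+2\eta)^{j-1/2}\langle v\rangle^{j+1/2}\langle v'\rangle^{j+1/2}.$$
On the rest of the region, $|v-v_*|\langle v'\rangle^{2j}\le C_\eta\langle v_*\rangle\langle v\rangle^j\langle v'\rangle^j$. By (11), estimate (9) holds with
$$\gamma_j=2(1+\eta)\int_0^1(\sqrt\zeta+2\eta)^{j-1/2}\zeta^{-3/4}d\zeta .$$
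This tends to $4/j<1$ as $\eta\to0$. Finally, $\nu_f\ge\rho\langle v\rangle-\|f\|_{L^1_1}$ gives (10). ∎

Since $L^2_{k-1}\subset L^1_2$, the usual symmetrization is justified and gives $U[\mathcal C(F)]=0$ for $F\in L^2_k$.

Write
$$\mathcal C(M_\lambda+G)=L_\lambda G+N,\qquad N=\mathcal B(G,G)+\theta\,\mathcal T(3M_\lambda+G,G,G).$$
The linear operator $L_\lambda:L^2_{k+1/2}\to L^2_{k-1/2}$ depends smoothly on $\lambda$. For $\lambda$ in a compact set, Lemma 2 gives
$$|N|_{k-1/2}\le C\vartheta(G)|G|_{k+1/2},\qquad\vartheta(G)=\|G\|_{L^1_1}+\theta|G|_{3/2}+\theta|G|_{3/2}^2.\tag{12}$$
If $\lambda$ and $G$ depend on $x$ and $\|G\|_{\infty,k}\le1$, then Lemma 1 gives
$$\|N\|_{\ell,k-1/2}\le C\|G\|_{\infty,k}\|G\|_{\ell,k+1/2}+C\big(\|G\|_{\ell,k}+\|\tilde\lambda\|_{H^\ell}\|G\|_{\infty,k}\big)\|G\|_{\infty,k+1/2}.\tag{13}$$

## 4. Uniform coercivity

Let $p=\langle v\rangle^{-2k}$ and $m=m_{\lambda,\sigma}=\mu_\lambda+\sigma p$. Define
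$$|g|_m^2=\int\frac{g^2}m\,dv,\qquad |g|_{m,\pm}=|\langle v\rangle^{\pm1/2}g|_m .$$
We write $\|\cdot\|_m$ and $\|\cdot\|_{m,\pm}$ when we also integrate in $x$. For $\lambda$ in a compact set and $0<\sigma\le1$,
$$c|g|_k\le|g|_m\le\sigma^{-1/2}|g|_k.\tag{14}$$

**Lemma 3.** *Let $\mathcal K\subset\Lambda$ be compact. There are $\sigma_0\in(0,1]$ and $c_0,C>0$ such that, for $\lambda\in\mathcal K$, $0<\sigma\le\sigma_0$ and $g\in L^2_{k+1/2}$,*
$$|L_\lambda g|_{m,-}\le C|g|_{m,+},\qquad\text{and}\qquad \int\frac{g\,L_\lambda g}m\,dv\le-c_0|g|_{m,+}^2\quad\text{if }U[g]=0 .$$

*Proof.* **The kernel.** Uniformly on $\mathcal K$ we have $1-\theta M\ge c$ and $M\le Ce^{-c|v|^2}$. Let $\rho$ be the mass of $M$, and put
$$\mathcal N=MM_*(1-\theta M')(1-\theta M'_*)=M'M'_*(1-\theta M)(1-\theta M_*)=\sqrt{\mu\mu_*\mu'\mu'_*}.$$
With $\psi=g/\mu$, linearization gives
$$L_\lambda g=\int\mathcal N(\psi'+\psi'_*-\psi-\psi_*)\,d\beta=-\nu g+\int\kappa(v,w)g(w)\,dw .$$
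Here $\nu=\mu^{-1}\int\mathcal N\,d\beta=\nu_M+\theta Q(M,M)-2\theta R(M,M)$. The first expression gives $\nu\ge c\langle v\rangle$, and the second gives $|\nu-\rho\langle v\rangle|\le C$. The kernel is
$$\kappa(v,w)=\frac2{\pi|v-w|}\int_{(w-v)^\perp}\frac{\mathcal N}{\mu'}\,dz-|v-w|\int\frac{\mathcal N}{\mu_*}\,dn,$$
with $v'=w$ in the first integral and $v_*=w$ in the second. It satisfies three bounds.

(a) $|\kappa|\le C(|v-w|^{-1}+|v-w|)$, because $\mathcal N/\mu'\le CM'_*$ and $\mathcal N/\mu_*\le C$.

(b) $|\kappa|\sqrt{\mu(w)/\mu(v)}\le C|v-w|^{-1}e^{-c|v-w|^2}$. Indeed, after multiplication by the square root the two integrands become $\sqrt{\mu(v+z)\mu(w+z)}$ and $\sqrt{\mu'\mu'_*}$.

(c) For $g\geq 0$, the integral $\int|\kappa|g\,dw$ is at most $2Q_>(g,M)$ plus a positive operator applied to $g$ that is bounded on $L^2_k$. Indeed, $L_\lambda g+\nu g-2Q_>(g,M)$ is a linear combination of
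$$Q_>(M,g),\quad M\nu_g,\quad MQ(M,g),\quad MR(g,M),\quad MR(M,g),\quad W(g,M,M),\quad W(M,M,g).$$
Each of these is positive, and bounded on $L^2_k$ by Lemma 2.

**Boundedness.** Put $u=\langle v\rangle^{1/2}g/\sqrt m$. Then $\int gL_\lambda g/m$ equals
$$\mathfrak q_{\lambda,\sigma}(u)=-\int\frac\nu{\langle v\rangle}u^2+\iint K_{\lambda,\sigma}(v,w)\,u(v)u(w),\qquad K_{\lambda,\sigma}=\kappa\,\Big(\frac{m(w)}{m(v)\langle v\rangle\langle w\rangle}\Big)^{1/2}.$$
Let $K_{\lambda,0}$ and $K_{\lambda,\infty}$ be the kernels obtained with $m=\mu$ and $m=p$. Since
$$\frac{m(w)}{m(v)}\le\max\Big\{\frac{\mu(w)}{\mu(v)},\frac{p(w)}{p(v)}\Big\},$$
we have $|K_{\lambda,\sigma}|\le|K_{\lambda,0}|+|K_{\lambda,\infty}|$. Both majorants define bounded operators on $L^2$, by (b), (c) and Lemma 2(3). This proves the first assertion.

**Large velocities.** If $u$ is supported in $|v|>P$, the same majorization together with (b), (c) and (9) gives
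$$\mathfrak q_{\lambda,\sigma}(u)\le\big(-(1-\gamma_k)\rho+C/P\big)|u|_0^2\le-c_1|u|_0^2\qquad\text{for }P\ge P_0.$$
We choose $c_1>0$ so that also $c_1\le\nu/\langle v\rangle$ for all $v$ and $\lambda\in\mathcal K$.

**Compactness.** On $\Omega_P=\{\min(|v|,|w|)\le P\}$, the kernels $K_{\lambda,\sigma}$ have a square-integrable majorant independent of $\lambda$ and $\sigma\le1$. For $|v|\le P$, use (a) and $m(w)/m(v)\le C_P\langle w\rangle^{-2k}$. For $|w|\le P$, use (b) and $m(w)/m(v)\le C_P\,\mu(w)/\mu(v)$.

Suppose the second assertion fails. Then there are $\sigma_n\to0$, $\lambda_n\to\lambda$ and $g_n$ with $U[g_n]=0$ such that
$$|u_n|_0=1,\qquad u_n\rightharpoonup u,\qquad \mathfrak q_{\lambda_n,\sigma_n}(u_n)\ge-1/n.$$
For $P\ge P_0$,
$$-\frac1n\le-c_1-\int_{|v|\le P}\Big(\frac{\nu_n}{\langle v\rangle}-c_1\Big)u_n^2+\iint_{\Omega_P}K_{\lambda_n,\sigma_n}u_n(v)u_n(w).$$
By dominated convergence, $K_{\lambda_n,\sigma_n}\to K_{\lambda,0}$ in $L^2(\Omega_P)$. Let $n\to\infty$, using weak lower semicontinuity for the middle term, and then let $P\to\infty$. We obtain
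$$0\le\mathfrak q_{\lambda,0}(u)-c_1(1-|u|_0^2).$$
With $\psi=u/\sqrt{\mu\langle v\rangle}$ we have $\mathfrak q_{\lambda,0}(u)=-\frac14\iint\mathcal N(\psi'+\psi'_*-\psi-\psi_*)^2\,d\beta\,dv\le0$. Hence $|u|_0=1$ and $\psi$ is a collision invariant, so $\psi=b\cdot\phi$ for some $b\in\mathbb R^5$.

On the other hand, $\phi\sqrt{m_n/\langle v\rangle}\to\phi\sqrt{\mu/\langle v\rangle}$ in $L^2$. So the constraint $U[g_n]=0$ passes to the limit and gives $A_0(\lambda)b=0$. Thus $u=0$, a contradiction. ∎

**Lemma 4.** *Let $\mathcal K\subset\Lambda$ be compact, $A>0$, $s'>5/2$ and $3/2<\ell\le s'$. There are $\Gamma,c,\eta>0$ with the following property. Put*
$$[g,h]_{\lambda,\ell}=\iint\frac{J^\ell g\,J^\ell h+\Gamma gh}{m_{\lambda(x),\sigma_0}}\,dv\,dx .$$
*Suppose that $\lambda(x)\in\mathcal K$, $\|\tilde\lambda\|_{H^{s'}}\le A$, $G\in X^\ell_{k+1/2}$, $U[G]=0$, and $\min(\|G\|_{\ell,k},\|G\|_{\infty,k+1/2})\le\eta$. Then*
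$$[\mathcal C(M_\lambda+G),G]_{\lambda,\ell}\le-c\|G\|^2_{\ell,k+1/2}.$$

*Proof.* Choose $3/2<r<\min(\ell,s'-1)$ and put $\ell'=\max(\ell-1,r)<\ell$. By Lemma 1, $\|[J^\ell,L_\lambda]G\|_{0,k-1/2}\le C\|G\|_{\ell',k+1/2}$. Since $U[J^\ell G]=0$, Lemma 3 gives
$$[L_\lambda G,G]_{\lambda,\ell}\le-c\|G\|^2_{\ell,k+1/2}-c\Gamma\|G\|^2_{0,k+1/2}+C\|G\|_{\ell',k+1/2}\|G\|_{\ell,k+1/2}.$$
By interpolation, the last term is absorbed when $\Gamma$ is large. Under either smallness condition, (13) and Sobolev embedding give $\|N\|_{\ell,k-1/2}\le C\eta\|G\|_{\ell,k+1/2}$. Now take $\eta$ small. ∎

By (14), $[G,G]_{\lambda,\ell}$ is comparable to $\|G\|_{\ell,k}^2$.

## 5. Local theory for large data

In the time variable $\tau=t/\varepsilon$, equation (1) reads
$$\partial_\tau F+\varepsilon v\cdot\nabla_xF=\mathcal C(F).\tag{15}$$
We allow $0\le\varepsilon\le1$ in (15) and write $S_\tau f=f(x-\varepsilon\tau v,v)$. This is a strongly continuous group of isometries of every $X^\ell_j$. With $h=F-F_1$ we have
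$$\mathcal C(F)-\mathcal C(F_1)=\mathcal B(F,h)+\mathcal B(h,F_1)+\theta\big(\mathcal T(F,F,F)-\mathcal T(F_1,F_1,F_1)\big).\tag{16}$$

**Lemma 5.** *Let $j>4$, and let $F=\bar M+f\ge0$ have density $\int F\,dv\ge\rho_*>0$. Then*
$$(\mathcal B(F,h),h)_{X^s_j}\le-c\|h\|^2_{s,j+1/2}+C\|h\|^2_{s,j}+C\|f\|^2_{s,3}\|h\|^2_{2,j+1/2},\tag{17}$$
*where $c,C$ depend only on $\rho_*$ and a bound for $\|f\|_{2,3}$.*

*Given $A$, there is $\Gamma'=\Gamma'(\rho_*,A)$ such that the scalar product $\langle\!\langle\cdot,\cdot\rangle\!\rangle=(\cdot,\cdot)_{X^s_j}+\Gamma'(\cdot,\cdot)_{X^0_j}$ has the following property. If $\|f\|_{s,3}\le A$, $F_1=\bar M+f_1$, $h=F-F_1$ and $\|f\|_{s,j},\|f_1\|_{s,j}\le P$, then*
$$\langle\!\langle\mathcal C(F)-\mathcal C(F_1),h\rangle\!\rangle\le-c\|h\|^2_{s,j+1/2}+C_P\big(1+\|f_1\|^2_{s,j+1/2}\big)\|h\|^2_{s,j}.\tag{18}$$

*Proof.* Write $J^s\mathcal B(F,h)=\mathcal B(F,J^sh)+[J^s,\mathcal B(f,\cdot)]h$. Apply (10) to the first term. Apply (8), with small $\eta$, to the second, regarding $\mathcal B$ as a map $L^2_3\times L^2_{j+1/2}\to L^2_{j-1/2}$. This gives (17).

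For (18), use $\|h\|^2_{2,j+1/2}\le\eta\|h\|^2_{s,j+1/2}+C_\eta\|h\|^2_{0,j+1/2}$ in (17), and add a large multiple $\Gamma'$ of (10) integrated in $x$. This handles the first term of (16). The other terms have $X^s_{j-1/2}$ norm at most $C_P(1+\|f_1\|_{s,j+1/2})\|h\|_{s,j}$, by (6) and Lemma 2. ∎

**Proposition 6.** *Let $F_0=\bar M+f_0\in\bar M+X^s_k$ be admissible, with density at least $3\rho_*>0$. Then (15) has an admissible solution with density at least $\rho_*$, on a time interval that depends only on $\rho_*$ and a bound for $\|f_0\|_{s,k}$. Any solution with the same datum coincides with it.*

*Proof.* Let $\chi_n=\mathbf 1_{|v|\le n}$ and $F_n=\bar M+f_n$. We solve
$$(\partial_\tau+\varepsilon v\cdot\nabla_x)f_n=\chi_n\mathcal C(F_n),\qquad f_n(0)=\chi_nf_0 .$$
The right side is a bounded polynomial map on $\chi_nX^s_k$, so Picard iteration applies.

*Admissibility.* For admissible $F$ we have $\mathcal C(F)=(1-\theta F)I_1-FI_2$, with $0\le I_1\le Q(F,F)$ and $0\le I_2\le\nu_F$. On a bounded subset of $\chi_nX^s_k$, both $\chi_nI_1$ and $\chi_nI_2$ are bounded by some constant $b$. Then $F+b^{-1}\chi_n\mathcal C(F)$ is admissible. Write the Picard map as
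$$F\mapsto e^{-b\tau}S_\tau F_n(0)+\int_0^\tau be^{-b(\tau-\tau')}S_{\tau-\tau'}\big[F+b^{-1}\chi_n\mathcal C(F)\big](\tau')\,d\tau' .$$
This is a convex combination of admissible functions. So $F_n$ is admissible.

*Uniform bounds.* Let $P_0\ge\|f_0\|_{s,k}$ and $A=P_0+1$. Take $\Gamma'$ from Lemma 5 with $j=k$, and put $P=(1+\Gamma')^{1/2}P_0+1$. While $\|f_n\|_{s,k}\le P$, we have $\|\mathcal C(F_n)\|_{s,3}+\|\nabla_xf_n\|_{\infty,3}\le C_P$. Hence, for large $n$,
$$\|f_n\|_{s,3}\le P_0+C_P\tau,\qquad\int F_n\,dv\ge2\rho_*-C_P\tau .$$
For a short time independent of $n$, (18) therefore applies with $F_1=\bar M$ and gives
$$\frac d{d\tau}\langle\!\langle f_n,f_n\rangle\!\rangle+2c\|f_n\|^2_{s,k+1/2}\le C_P .$$
Thus $\|f_n\|_{s,k}<P$ on a fixed interval, and there $f_n$ is bounded in $L^2_\tau X^s_{k+1/2}$. Consequently $\mathcal C(F_n)$ is bounded in $L^2_\tau X^s_{k-1/2}$.

*Convergence.* Fix $4<j<k$ and use the scalar product of Lemma 5 for this $j$. For $n<n'$ and $h=f_n-f_{n'}$,
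$$\tfrac12\tfrac d{d\tau}\langle\!\langle h,h\rangle\!\rangle=\langle\!\langle\mathcal C(F_n)-\mathcal C(F_{n'}),h\rangle\!\rangle-\langle\!\langle(1-\chi_n)\mathcal C(F_n),h\rangle\!\rangle .$$
The function $(1-\chi_n)\mathcal C(F_n)$ is $O(n^{j-k})$ in $L^2_\tau X^s_{j-1/2}$. By (18) and Gronwall's inequality, $(f_n)$ is Cauchy in $C_\tau X^s_j$.

The limit gives an admissible solution of (15) in $L^\infty_\tau X^s_k\cap L^2_\tau X^s_{k+1/2}$. It is continuous in $X^s_k$ by the last paragraph of §2. Uniqueness follows from (18), which imposes no sign condition on $F_1$. ∎

In particular, a solution can be continued as long as $\|F-\bar M\|_{s,k}$ stays bounded and its density stays bounded away from zero.

## 6. The initial layer

In this section $F_0$ and $F_0^\varepsilon$ are as in Theorem 1.

**Proposition 7.** *The solution $F^h$ is global, and $\|F^h(\tau)-M^E(0)\|_{s,k}\le Ce^{-c\tau}$.*

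*Proof.* Write $F=F^h=\bar M+f=M^E(0)+G$. For each $x$, the function $F(\cdot,x)$ solves the homogeneous equation and conserves $U$. So $U[G]=0$, the density is bounded below, and $\|F\|_{L^1_2}$ is bounded, uniformly in $(\tau,x)$.

**Step 1: global existence.** For $F\geq0$, the only positive term in $\mathcal T(F,F,F)$ is $2FR(F,F)$. By Lemma 2, at each $x$,
$$\frac d{d\tau}|F|_k^2+c|F|^2_{k+1/2}\le C\big(1+\theta|F|_{3/2}|F|_0\big)|F|_k^2 .$$
If $\theta=1$, then $F\le1$ gives $|F|_1^2\le\|F\|_{L^1_2}\le C$. Interpolating between the weights $1$ and $k+\frac12$ bounds the right side by $C+C|F|_{k+1/2}^{2-1/(2k-1)}$. So $|F|_k$ is bounded uniformly in $(\tau,x)$. If $\theta=0$, it grows at most exponentially.

Suppose the maximal time $\tau^*$ is finite, and put
$$\|h\|_{\mathbb E}^2=\sup_{\tau<\tau^*}|h|_k^2+\int_0^{\tau^*}|h|^2_{k+1/2}\,d\tau .$$
We have shown that $\sup_x\|F(\cdot,x)\|_{\mathbb E}<\infty$. By Lemma 2, the derivative of $\mathcal C$ satisfies
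$$(\mathcal C'(F)h,h)_k\le-c|h|^2_{k+1/2}+C(1+|F|^2_{k+1/2})|h|_k^2 .$$
Hence solutions of $\partial_\tau h=\mathcal C'(F)h+e$ obey $\|h\|_{\mathbb E}\le C|h(0)|_k+C\|e\|_{L^2_\tau L^2_{k-1/2}}$, uniformly in $x$.

Apply this first to $h=\partial_if$, with $e=0$. Then apply it to $h=\partial_i\partial_{i'}f$, with $e=\mathcal C''(F)(\partial_if,\partial_{i'}f)$. This source has norm at most $C\|\partial_if\|_{\mathbb E}\|\partial_{i'}f\|_{\mathbb E}$. For $f$ itself, use (10) and (16) with $F_1=\bar M$. Since $\|\nabla_xf_0\|_{\infty,k}<\infty$, we obtain for almost every $x$
$$\sum_{|\alpha|\le2}\|\partial^\alpha f(\cdot,x)\|_{\mathbb E}\le C\sum_{|\alpha|\le2}|\partial^\alpha f_0(x)|_k .$$
Thus $f\in L^\infty(0,\tau^*;X^2_k)\cap L^2(0,\tau^*;X^2_{k+1/2})$. Now (6), (16) and (17) give
$$\frac d{d\tau}\|f\|^2_{s,k}\le C\big(1+\|f\|^2_{2,k+1/2}\big)\|f\|^2_{s,k}.$$
So $\|f\|_{s,k}$ stays bounded, which contradicts the maximality of $\tau^*$.

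**Step 2: relaxation, uniformly in $x$.** Let $m=m_{\lambda^E(0,x),\sigma_0}$. By Lemma 3 and (12),
$$\frac12\frac d{d\tau}|G|_m^2\le-\big(c_0-C\vartheta(G)\big)|G|^2_{m,+}.\tag{19}$$
Fix $x$. Theorem A and the bound in $L^1_2$ give $\|G\|_{L^1_1}\to0$. If $\theta=1$, then also $|G|\le1$ and $|G|_k\le C$, so $|G|_{3/2}\to0$. Hence $\vartheta(G)\to0$, and (19) gives $|G(\tau,x)|_m\to0$.

We have $\vartheta(G)\le C|G|_m+C|G|_m^2$. So there is $\eta>0$, independent of $x$, such that once $|G|_m<\eta$ it decreases exponentially at a uniform rate. The sets $\{x:|G(\tau,x)|_m<\eta\}$ are open, increase with $\tau$, and cover $\mathbb R^3$. Already at $\tau=0$ they contain the complement of a ball. By compactness one of them is all of $\mathbb R^3$. Therefore $\|G(\tau)\|_{\infty,k}\to0$.

**Step 3: relaxation in $X^s_k$.** Choose $\tau_0$ with $f(\tau_0)\in X^s_{k+1/2}$. Steps 1 and 2 hold for every weight greater than $9/2$. Apply them from time $\tau_0$ with the weight $k+\frac12$, and use uniqueness. This gives $\|G(\tau)\|_{\infty,k+1/2}\to0$.

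For large $\tau$, Lemma 4 therefore applies with $\ell=s'=s$ and $\lambda=\lambda^E(0)$. It gives $\frac d{d\tau}[G,G]_{\lambda,s}\le-c[G,G]_{\lambda,s}$. ∎

**Lemma 8.** *Fix $\tau_1>0$. For small $\varepsilon$, the solution $F^\varepsilon$ of (1) exists on $[0,\varepsilon\tau_1]$, and*
$$\sup_{\tau\le\tau_1}\|F^\varepsilon(\varepsilon\tau)-F^h(\tau)\|_{s,k}\to0\qquad\text{as }\varepsilon\to0.$$

*Proof.* Put $F_1(\tau)=S_\tau F^h(\tau)$. By strong continuity, $F_1-F^h\to0$ in $C_\tau X^s_k\cap L^2_\tau X^s_{k+1/2}$ on $[0,\tau_1]$. The map $f\mapsto\mathcal C(\bar M+f)$ is continuous from this space to $L^2_\tau X^s_{k-1/2}$. So $F_1$ solves (15) up to the error
$$e=S_\tau\mathcal C(F^h)-\mathcal C(F_1),$$
which tends to $0$ in $L^2_\tau X^s_{k-1/2}$.

Let $h=F^\varepsilon(\varepsilon\,\cdot)-F_1$. While $\|h\|_{s,k}$ stays below a small fixed constant, $F^\varepsilon$ has bounded norm and its density is bounded below. Then (18) and Gronwall's inequality give
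$$\|h\|_{s,k}\le C_{\tau_1}\big(\|F_0^\varepsilon-F_0\|_{s,k}+\|e\|_{L^2_\tau X^s_{k-1/2}}\big)\to0.$$
A continuity argument and Proposition 6 finish the proof. ∎

## 7. The uniform estimate

Fix $s'$ with $\max(5/2,s-1)<s'<s$, and put $r=s'-1$. Thus $3/2<r<s-1<s'$.

Consider a solution of (1) on $[0,T_1]$ whose moments lie in $\mathcal O$. Write
$$F=M_\lambda+G,\qquad U[G]=0,\qquad Y_\ell=\|\tilde\lambda\|_{H^\ell}+\|G\|_{\ell,k}.$$
With $\mu=\mu_\lambda$, the equation becomes
$$A_0(\lambda)\partial_t\lambda+\sum_iA_i(\lambda)\partial_i\lambda=-\sum_i\partial_iU[v_iG],\qquad DG=\frac1\varepsilon\mathcal C(F)-\mu\,\phi\cdot D\lambda .\tag{20}$$
Since $k>9/2$, we have $|U[v_iG]|\le C|G|_k$.

**Proposition 9.** *Let $\mathcal K\subset\Lambda$ be compact and $A>0$. There are $\eta,\varepsilon_0,c,C>0$, independent of $T_1$, with the following property. Suppose that $\varepsilon\le\varepsilon_0$, that $0<a\le A$, and that on $[0,T_1]$*
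$$\lambda\in\mathcal K,\qquad Y_{s'}\le a,\qquad\|G\|_{s-1,k}\le\eta .$$
*Then on $[0,T_1]$*
$$Y_s(t)\le Ce^{Cat}Y_s(0),\tag{21}$$
$$\|G(t)\|_{s-1,k}\le Ce^{-ct/\varepsilon}\|G(0)\|_{s-1,k}+C\varepsilon\sup_{[0,t]}Y_s.\tag{22}$$

*Proof.* **Step 1: the microscopic part below top order.** Let $\ell\in\{r,s-1\}$. By (20) and Lemma 1,
$$\|\nabla_{t,x}\lambda\|_{H^\ell}+\|\mu\phi\cdot D\lambda\|_{\ell,k}\le CY_{\ell+1},\qquad |D\mu|\le Ca\langle v\rangle^3\mu.\tag{23}$$
Put $\mathcal G_\ell=[G,G]_{\lambda(t),\ell}$. Its weight satisfies $|Dm_{\lambda,\sigma_0}|\le Ca\,m_{\lambda,\sigma_0}$. For small $\eta$, Lemma 4 gives
$$\mathcal G_\ell'\le-\frac{2c}\varepsilon\|G\|^2_{\ell,k+1/2}+Ca\|G\|^2_{\ell,k}+CY_{\ell+1}\|G\|_{\ell,k}.$$
Hence we can fix $\alpha\in(0,c_0/8]$ such that, for small $\varepsilon$,
$$\mathcal G_\ell'+\frac\alpha\varepsilon\mathcal G_\ell+\frac c\varepsilon\|G\|^2_{\ell,k+1/2}\le C\varepsilon Y_{\ell+1}^2 .\tag{24}$$
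With $\ell=s-1$, this gives (22).

Now define
$$\sigma(t)=\tfrac12\sigma_0e^{-\alpha t/\varepsilon}+a\varepsilon,\qquad b_\ell=\frac{\|G\|^2_{\ell,k+1/2}}{\varepsilon\sigma}.$$
For small $\varepsilon$,
$$a\varepsilon\le\sigma\le\sigma_0,\qquad0\le-\sigma'\le\frac{\alpha\sigma}\varepsilon,\qquad\int_0^t\frac\sigma\varepsilon\le C+at .$$
So (24) implies $(\mathcal G_\ell/\sigma)'+c\,b_\ell\le Ca^{-1}Y^2_{\ell+1}$. Integrating, and using $Y_{r+1}\le a$, we get
$$\int_0^tb_r\le C+Cat,\qquad a^2\int_0^tb_{s-1}\le CY_s(0)^2+Ca\int_0^tY_s^2.\tag{25}$$
Inequality (24) with $\ell=r$ also gives
$$\|G\|^2_{r,k}\le C\eta^2e^{-\alpha t/\varepsilon}+C\varepsilon^2a^2\le C(\eta^2+\varepsilon)\sigma.\tag{26}$$

**Step 2: the top-order energy.** From now on $m=m_{\lambda(t,x),\sigma(t)}$. Put
$$Z=J^s\tilde\lambda,\qquad g=J^sG,\qquad\Phi=\mu\,\phi\cdot Z+g,\qquad\mathcal E=\|\Phi\|_m^2 .$$
Since $U[\Phi]=A_0(\lambda)Z$, (14) gives $Y_s^2\le C\mathcal E$. Since $\sigma(0)\ge\sigma_0/2$, it also gives $\mathcal E(0)\le CY_s(0)^2$.

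Apply $J^s$ to the second equation in (20). The terms with $s+1$ derivatives of $\lambda$ cancel in the equation for $\Phi$:
$$D\Phi=\frac1\varepsilon J^s\mathcal C(F)+\Sigma,\qquad\Sigma=(D\mu)\,\phi\cdot Z-[J^s,\mu\phi]\cdot\partial_t\lambda-\sum_i[J^s,v_i\mu\phi]\cdot\partial_i\lambda .$$
By (23) and Lemma 1, $\|\Sigma\|_{0,k}\le CaY_s$. The energy identity is
$$\frac12\mathcal E'=\frac1\varepsilon\iint\frac{\Phi\,J^s\mathcal C(F)}m+\iint\frac{\Phi\Sigma}m-\frac12\iint\Phi^2\,\frac{D\mu+\sigma'p}{m^2}=:\mathrm I+\mathrm{II}+\mathrm{III}.$$

*The term* I. We have $U[J^s\mathcal C(F)]=0$ and $\mu/m=1-\sigma p/m$. Therefore
$$\varepsilon\,\mathrm I=\iint\frac{(g-\sigma p\,\phi\cdot Z)\,J^s\mathcal C(F)}m .$$
Since $m\ge\sigma p$ and $\int\langle v\rangle|\phi|^2p\,dv<\infty$, we have $\|\sigma p\,\phi\cdot Z\|_{m,+}\le C\sqrt\sigma\,Y_s$.

Write $J^s\mathcal C(F)=L_\lambda g+\mathcal R$, with $\mathcal R=[J^s,L_\lambda]G+J^sN$. Both parts of Lemma 3, together with (14) and Young's inequality, give
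$$\mathrm I\le-\frac{c_0}{2\varepsilon}\|g\|^2_{m,+}+C\frac\sigma\varepsilon\mathcal E+\frac C{\varepsilon\sigma}\|\mathcal R\|^2_{0,k-1/2}.$$
By Lemma 1 and (13),
$$\|\mathcal R\|_{0,k-1/2}\le Ca\|G\|_{s-1,k+1/2}+CY_s\|G\|_{r,k+1/2}+C\|G\|_{r,k}\|g\|_{m,+}.$$
Using (26), we conclude that
$$\mathrm I\le-\frac{c_0/2-C(\eta^2+\varepsilon)}\varepsilon\|g\|^2_{m,+}+C\Big(\frac\sigma\varepsilon+b_r\Big)\mathcal E+Ca^2b_{s-1}.$$

*The term* II. Use $\mu/m\le1$ for the part of $\Phi$ containing $Z$, and (14) for the part containing $g$. Since $\varepsilon a^2/\sigma\le a$,
$$\mathrm{II}\le CaY_s^2+C\sigma^{-1/2}aY_s\|g\|_m\le Ca\,\mathcal E+\frac{c_0}{8\varepsilon}\|g\|_m^2 .$$

*The term* III. Use $\Phi^2\le2\mu^2|\phi\cdot Z|^2+2g^2$. Since $\mu\le m$, the first part contributes at most $C(a+\sigma/\varepsilon)\mathcal E$. For the second part, $m\ge2\sqrt{\sigma\mu p}$ gives
$$\frac{|D\mu|}m\le Ca\,\sigma^{-1/2}\langle v\rangle^{k+3}\sqrt\mu\le C\varepsilon^{-1/2},\qquad\frac{|\sigma'|p}m\le\frac\alpha\varepsilon\le\frac{c_0}{8\varepsilon}.$$
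Therefore
$$\mathrm{III}\le C\Big(a+\frac\sigma\varepsilon\Big)\mathcal E+\frac{c_0/8+C\sqrt\varepsilon}\varepsilon\|g\|_m^2 .$$

*Conclusion.* For small $\eta$ and $\varepsilon_0$, the terms containing $g$ have a nonpositive sum. So
$$\mathcal E'\le C(a+\sigma/\varepsilon+b_r)\mathcal E+Ca^2b_{s-1}.$$
Integrating and using the second bound in (25),
$$\mathcal E(t)\le CY_s(0)^2+C\int_0^t(a+\sigma/\varepsilon+b_r)\,\mathcal E .$$
By the first bound in (25), $\int_0^t(a+\sigma/\varepsilon+b_r)\le C+Cat$. Gronwall's inequality gives (21). ∎

## 8. Proofs of the theorems

### 8.1 The Euler limit

Let $\mathcal K\subset\Lambda$ be a compact neighbourhood of the closure of the range of $\lambda^E$ on $[0,T]$. Put $a=A=1+\sup_{t\le T}\|\lambda^E-\bar\lambda\|_{H^s}$, and let $\eta$ be given by Proposition 9. Choose $d\le\min(1,\eta)$ so small that
$$\|\lambda-\lambda^E\|_{H^{s'}}+\|G\|_{s',k}\le d\tag{27}$$
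implies $\lambda\in\mathcal K$. Then (27) implies all the hypotheses of Proposition 9.

**Propagation of closeness.** Suppose that an admissible solution $F$ satisfies
$$\|F(t_0)-M^E(t_0)\|_{s,k}\le\eta_1\tag{28}$$
at some $t_0\in[0,T)$. In this paragraph, constants do not depend on $t_0$, $\eta_1$ or $\varepsilon$. For small $\eta_1$, the decomposition $F=M_\lambda+G$ is defined at $t_0$, and there $\|\lambda-\lambda^E\|_{H^s}+\|G\|_{s,k}\le C\eta_1$.

As long as (27) holds and $t\le T$, Proposition 9 gives
$$Y_s(t)\le C,\qquad\|G(t)\|_{s-1,k}\le C\eta_1e^{-c(t-t_0)/\varepsilon}+C\varepsilon.\tag{29}$$
By (2) and (20), the difference $w=\lambda-\lambda^E$ satisfies
$$\Big\|A_0(\lambda)\partial_tw+\sum_iA_i(\lambda)\partial_iw\Big\|_{H^{s-2}}\le C\|w\|_{H^{s-2}}+C\|G\|_{s-1,k}.$$
Here we used that $\nabla_{t,x}\lambda^E\in H^{s-1}$ is a multiplier of $H^{s-2}$. The function $\tilde\lambda$ is bounded in $C_tH^s\cap C^1_tH^{s-1}$. So the standard $H^{s-2}$ estimate for linear symmetric hyperbolic systems [19] applies, and gives
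$$\|w(t)\|_{H^{s-2}}\le C\|w(t_0)\|_{H^{s-2}}+C\int_{t_0}^t\|G\|_{s-1,k}\le C\|w(t_0)\|_{H^{s-2}}+C\varepsilon.\tag{30}$$
Interpolating (29) and (30) bounds the left side of (27) by $C(\eta_1+\varepsilon)^{(s-s')/2}$. Fix $\eta_1$ so that this is less than $d/2$ for all small $\varepsilon$. By continuity and Proposition 6, the solution extends to $[t_0,T]$, and (29) and (30) hold there.

**Reaching (28).** By Proposition 7, there is $\tau_1$ with $\|F^h(\tau_1)-M^E(0)\|_{s,k}\le\eta_1/2$. By Lemma 8 and the continuity of $M^E$ in time, $F^\varepsilon$ satisfies (28) at $t_0=\varepsilon\tau_1$ for all small $\varepsilon$. This proves existence, uniqueness, admissibility and the first bound in (3).

**Rates.** The conservation laws and the uniform bound give $\|\partial_tU[F^\varepsilon-M^E]\|_{H^{s-1}}\le C$. So the second bound in (3) holds for $t\le t_0$. In particular $\|w(t_0)\|_{H^{s-2}}\le C(\varepsilon+d_\varepsilon)$.

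For $t\ge t_0$, the second bound in (3) follows from (30). Estimate (4) then follows from (29), (30) and $F^\varepsilon-M^E=(M_\lambda-M_{\lambda^E})+G$. For $t\le t_0$, (4) follows from the uniform bound, since $e^{-ct/\varepsilon}\ge e^{-c\tau_1}$.

To prove (5), fix $\tau_2$. On $[0,\varepsilon\tau_2]$ the norm in (5) tends to zero by Lemma 8. On $[\varepsilon\tau_2,T]$ its upper limit is at most $Ce^{-c_\ell\tau_2}$ for some $c_\ell>0$, by (3), (4), Proposition 7 and interpolation. Now let $\tau_2\to\infty$. The $L^\infty$ statement is proved in §8.3. ∎

### 8.2 The acoustic limit

Take $A=1$, and let $\mathcal K$ be a small closed ball around $\bar\lambda$. Taylor's formula and Lemma 1 give
$$\|\tilde\lambda(0)-\delta\lambda^{\rm ac}(0)\|_{H^s}+\|G(0)-\delta g_0^\perp\|_{s,k}\le C\delta^2,\qquad Y_s(0)\le C_1\delta .$$
Let $C_2\ge1$ be the constant in (21), and put $a=4C_1C_2\delta$. For small $\delta$, the condition $Y_s\le a$ implies the hypotheses of Proposition 9. While it holds and $t\le1/(C_2a)$, estimate (21) gives $Y_s\le eC_1C_2\delta<a$. So the solution exists on $[0,c/\delta]$, and there
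$$Y_s\le C\delta,\qquad\|G(t)\|_{s-1,k}\le C\delta\big(\|g_0^\perp\|_{s,k}+\delta\big)e^{-ct/\varepsilon}+C\delta\varepsilon .$$

By (20) and (23), $w=\tilde\lambda-\delta\lambda^{\rm ac}$ solves the acoustic system with a source of $H^{s-2}$ norm at most $C\delta^2+C\|G\|_{s-1,k}$. The acoustic group is uniformly bounded on $H^{s-2}$. Therefore
$$\|w(t)\|_{H^{s-2}}\le C\delta(\delta+\varepsilon)(1+t).$$
Finally, $F-\bar M-\delta\bar\mu\,\phi\cdot\lambda^{\rm ac}=\bar\mu\,\phi\cdot w+G+O(\delta^2)$ in $X^s_k$. This proves the estimate in Theorem 2. ∎

### 8.3 The $L^\infty$ bounds

Let $\theta=1$ and $\nu[F]=\nu_F+Q(F,F)-2R(F,F)$. Then $\mathcal C(F)=-\nu[F]F+Q(F,F)-W(F,F,F)$. Subtracting $\mathcal C(M)=0$, where $M=M_\lambda$, gives
$$\mathcal C(F)+\nu[F]G=-(\nu[F]-\nu[M])M+Q(F+M,G)-W(G,F+M,F)-W(M,M,G).$$
Since $0\le F,M\le1$, the last two terms are bounded in absolute value by $Q(|G|,F+M)$ and $R(|G|,M)$. By Lemma 2(1), the whole right side is $O(\|G\|_{\infty,k})$ in $L^\infty_{x,v}$.

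Moreover, $\nu[F]\ge\nu[M]-C\langle v\rangle\|G\|_{\infty,k}\ge c$, after decreasing $d$ in §8.1 or $\delta_0$ in §8.2. Integrating the equation for $G$ along characteristics, we get
$$\|G(t)\|_{L^\infty}\le e^{-c(t-t_0)/\varepsilon}\|G(t_0)\|_{L^\infty}+C\int_{t_0}^te^{-c(t-t')/\varepsilon}\Big(\frac{\|G\|_{s-1,k}}\varepsilon+Y_s\Big)dt' .$$

In Theorem 1, insert (29) and $|G(t_0)|\le1$; for $t\le t_0$ simply use $|F^\varepsilon-M^E|\le1$. In Theorem 2, take $t_0=0$ and insert the bounds of §8.2, whose Taylor remainders are also $O(\delta^2)$ in $L^\infty_{x,v}$. In both cases the fluid error is controlled because $H^{s-2}\subset L^\infty$ for $s>7/2$. ∎

### 8.4 Optimality of the rate

Suppose that $\sup_{t_1\le t\le t_2}\|F^\varepsilon-M^E\|_{0,k}=o(\varepsilon)$ along a sequence $\varepsilon\to0$, for some $t_1<t_2$. By (3) and Lemma 2,
$$\varepsilon^{-1}\mathcal C(F^\varepsilon)=\varepsilon^{-1}\big(\mathcal C(F^\varepsilon)-\mathcal C(M^E)\big)\to0\quad\text{in }X^0_{k-1}.$$
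So $DM^E=0$ on $(t_1,t_2)$, that is, $\phi\cdot D\lambda^E=0$.

This is a polynomial identity in $v$, and $\lambda^E-\bar\lambda\in H^s$. The cubic terms show that the last component of $\lambda^E$ is constant. The quadratic terms then show that the three middle components have zero symmetric gradient, so they are constant. The linear terms show that the first component is constant. Hence $M^E\equiv\bar M$. The rate $\varepsilon$ in (4) therefore cannot be improved for any nonconstant Euler solution.
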